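# A short proof of the Amadori–Corli existence theorem for multiphase flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amadori and Corli proved global existence of large BV solutions for an isothermal model of liquid–vapor flow. We give a short, self-contained proof. It rests on one inequality: for an explicit weight $N$, the quantity $\int|d\log p+N(x)\,du|$ does not increase in Glimm's scheme. The proof also improves the theorem. If the phase coefficient has weighted variation $A$, the admissible variation of pressure and velocity rises from about $2\log(1/A)$ to $1/A-2$.

## 1. Introduction

Consider the system
$$
v_t-u_x=0,\qquad u_t+p_x=0,\qquad \lambda_t=0,\qquad p=\frac{a(\lambda)^2}{v}, \tag{1}
$$
for $U=(v,u,\lambda)\in\Omega=(0,\infty)\times\mathbb R\times[0,1]$. Here $a\in C^1([0,1])$, $a>0$ and $a'>0$. Given data $U_0:\mathbb R\to\Omega$, put $a_0=a(\lambda_0)$, $p_0=a_0^2/v_0$, $a_*=\inf a_0$, $a^*=\sup a_0$, and
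$$
E=\operatorname{TV}(\log p_0)+\frac{\operatorname{TV}(u_0)}{a_*},\qquad
A=\sup_{x_0<\dots<x_n}\sum_{i=1}^n\frac{2\,|a_0(x_i)-a_0(x_{i-1})|}{a_0(x_i)+a_0(x_{i-1})}.
$$

Let $\Phi(U)=(-u,p,0)$ be the flux. An *entropy pair* is a pair $\eta,\psi\in C^1(\Omega)$ with $D\psi=D\eta\,D\Phi$ and with $\eta$ convex in $(v,u)$ for each $\lambda$. This includes every convex entropy, and also the energy $\eta=u^2/2-a(\lambda)^2\log v$, $\psi=pu$. An *entropy solution* satisfies
$$
\int_0^\infty\!\!\int_{\mathbb R}\bigl(\eta(U)\phi_t+\psi(U)\phi_x\bigr)\,dx\,dt+\int_{\mathbb R}\eta(U_0)\,\phi(0,x)\,dx\ge0 \tag{2}
$$
for all entropy pairs and all $0\le\phi\in C_c^1([0,\infty)\times\mathbb R)$. Taking $\eta=\pm v,\pm u,\pm\lambda$ shows that it is a weak solution with data $U_0$.

### Known results

**Theorem A** (Amadori–Corli [1, Theorem 2.2]). *Let $m>0$ and let $k(m)\in(0,\frac12)$ be given by (3) below. If*
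$$
A<k(m)\qquad\text{and}\qquad E<2(1-2A)\,m,
$$
*then (1) has a global entropy solution with data $U_0$. It takes values in a compact subset of $\Omega$, and $\operatorname{TV}(v(t),u(t))\le C(m)$ for all $t\ge0$.*

To define $k$, let $H(s)=s$ for $s\ge0$ and $H(s)=\sinh s$ for $s<0$. Let $\varepsilon(r,s)$ solve $H(\varepsilon)+H(\varepsilon+r+s)=H(r)+H(s)$. Then
$$
k(m)=\frac{1-\sqrt{d(m)}}{2-\sqrt{d(m)}},\qquad d(m)=\sup_{0<|r|,|s|\le m}\frac{|\varepsilon(r,s)|}{\min\{|r|,|s|\}}. \tag{3}
$$
The constant $C(m)$ also depends on the function $a$ and on the size of $v_0$. The latter dependence is unavoidable, since multiplying $v_0$ by a constant changes neither $A$ nor $E$.

The case $A=0$ is Nishida's theorem [10]. The proof in [1] uses front tracking. It needs a classification of interactions, damping estimates for reflected waves, and a functional with three tuned parameters. It also needs non-physical fronts, a proof that interactions do not accumulate, and a decay estimate over generations of fronts.

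The hypothesis was restated in [2]. Asakura and Corli [6] proved an analogous theorem by front tracking and a decomposition of shocks into paths. To my knowledge, these are the available proofs for general $\lambda_0$. Peng [12] applied Glimm's scheme to a closely related model, but [1] reports that his proof seems incomplete. His interaction estimates were improved in [3], as described in [4].

When $\lambda_0$ is piecewise constant with one or two jumps, Amadori, Baiti, Corli and Dal Santo [4, 5] improved Theorem A, again by front tracking. They allow large jumps, which are not covered here.

### What is new

**Theorem 1.** *Suppose that $E<\infty$ and*
$$
A\,(E+2)\le1. \tag{4}
$$
*Then (1) has a global entropy solution with data $U_0$ such that, for all $t\ge0$,*
$$
\operatorname{TV}(\log p(t))\le10E,\qquad \operatorname{TV}(u(t))\le12a^*E. \tag{5}
$$
*It takes values in the compact set*
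$$
\mathcal K=\bigl\{U\in\Omega:\ e^{-10E}\inf p_0\le p\le e^{10E}\sup p_0,\ \ |u|\le\sup|u_0|+12a^*E\bigr\}.
$$

**Theorem 1 implies Theorem A.** Implicit differentiation gives
$$
\partial_r\varepsilon(0,-m)=\frac{1-\cosh m}{1+\cosh m}=-\tanh^2\frac m2 .
$$
Since $\varepsilon(0,-m)=0$, it follows that $d(m)\ge\tanh^2(m/2)$. Hence
$$
k(m)\le\frac{2}{e^m+3}\le\frac1{2m},
$$
where the last step uses $e^m-4m\ge4-4\log4>-3$. The hypotheses of Theorem A now give $AE\le2mA(1-2A)\le1-2A$, which is (4).

Moreover $E<2m$, $v=a_0^2/p$ and $\operatorname{TV}(a_0)\le a^*A$. So (5) and $U\in\mathcal K$ bound $\operatorname{TV}(v(t),u(t))$ in terms of $m$, $a$ and $\sup v_0$. ∎

The same computation shows that, for $A>0$, Theorem A requires $E<2(1-2A)\log(2/A-3)$. Theorem 1 allows $E\le1/A-2$. For $A=0.01$ these bounds are about $10.4$ and $98$. Condition (4) has the product form of the Nishida–Smoller condition for isentropic flow [11].

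**The idea.** For constant $a$, the variation of $\log p$ does not increase. This form of Nishida's estimate goes back to Liu (see the account in [7]) and was used by Poupaud, Rascle and Vila [13]. We tilt it, and use
$$
\int|d\log p+N(x)\,du|,\qquad N(x)=\operatorname{TV}_{[x,\infty)}(1/a_0)-\operatorname{TV}_{(-\infty,x]}(1/a_0).
$$
The drop of $N$ across a phase interface pays for the wave reflected there, so $N$ does the job of the interaction potential in [1]. A single inequality, Lemma 3(b), covers all interactions, including those in which waves merge and cross an interface at once. We can therefore use Glimm's scheme [8], and none of the front-tracking apparatus is needed.

The proof uses only the elementary wave curves and Helly's theorem. Section 5 contains the classical arguments of Glimm [8] and Lax [9], written out for completeness.

## 2. Preliminaries

### Waves

Put $q=\log p$. We write $[\,\cdot\,]$ for the right value minus the left value, and $s^\pm=\max\{\pm s,0\}$.

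The characteristic speeds of (1) are $-a/v$, $0$ and $a/v$. A 2-wave is a stationary contact discontinuity with $[u]=[q]=0$. Across a 1-wave or a 3-wave the value $a=a(\lambda)$ is constant, and we call $\sigma=[u]$ the *size* of the wave.

Rarefactions have $\sigma>0$, with $u+aq$ constant in the first family and $u-aq$ constant in the third. Shocks have $\sigma<0$, speed $\mp a/\sqrt{v_\ell v_r}$, and $\sigma^2=-[p][v]=4a^2\sinh^2([q]/2)$. In both cases
$$
[q]=-\Gamma_a(\sigma)\ \text{ for a 1-wave},\qquad [q]=\Gamma_a(\sigma)\ \text{ for a 3-wave},
$$
where $\Gamma_a(\sigma)=\sigma/a$ for $\sigma\ge0$ and $\Gamma_a(\sigma)=2\operatorname{arsinh}\bigl(\sigma/(2a)\bigr)$ for $\sigma<0$.

A Riemann problem with coefficient $a$ on the left and $b$ on the right is thus solved by a 1-wave $\alpha$, a contact and a 3-wave $\beta$, where
$$
\alpha+\beta=[u],\qquad \Gamma_b(\beta)-\Gamma_a(\alpha)=[q]. \tag{6}
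$$
There is exactly one solution, because $\Gamma_a$ and $\Gamma_b$ are increasing bijections of $\mathbb R$.

### Constants

Assume (4) from now on, so that $A\le\frac12$. Set
$$
\tau=\operatorname{TV}(1/a_0),\qquad \nu=a^*\tau.
$$

**Lemma 2.** *We have $\nu\le\frac23$, and the number $S=2a^*E/(1-\nu)$ satisfies*
$$
S\le6a^*E,\qquad \tau^2\bigl((a^*)^2+S^2/4\bigr)\le1 .
$$

*Proof.* Take $x_0<\dots<x_n$. Put $b_i=1/a_0(x_i)$, $\mu=\min b_i$ and $\delta_i=2|b_i-b_{i-1}|/(b_i+b_{i-1})$. These ratios are the same for $1/a_0$ as for $a_0$, so $\sum\delta_i\le A$.

Build the sequence $(b_i)$ from a smallest term by appending one neighbor at a time. If the block built so far has variation $V$, its terms are at most $\mu+V$. The next jump is then at most $(\mu+V)\,2\delta_i/(2-\delta_i)$. Therefore
$$
\mu+\sum_i|b_i-b_{i-1}|\le\mu\prod_i\frac{2+\delta_i}{2-\delta_i}\le\mu\,\frac{2+A}{2-A}.
$$
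The last step holds because $\log\frac{2+s}{2-s}$ is convex on $[0,2)$ and vanishes at $0$, hence is superadditive.

Adding points cannot decrease the sum, and can bring $\mu$ arbitrarily close to $1/a^*$. So, by (4),
$$
\nu\le\frac{2A}{2-A}\le\frac{1}{E+3/2}.
$$
This gives $\nu\le\frac23$ and $S\le6a^*E$. It also gives $\nu E\le1-\frac32\nu\le(1-\nu)^{3/2}$, whence
$$
\tau^2\bigl((a^*)^2+S^2/4\bigr)=\nu^2+\frac{\nu^2E^2}{(1-\nu)^2}\le\nu^2+1-\nu\le1.\qquad∎
$$

Since $\tau<\infty$ and $\min a'>0$, the function $\lambda_0$ has bounded variation. Hence so does $U_0$.

### Truncated wave curves

We will show that no wave has size below $-S$. To avoid assuming this in advance, we replace $\Gamma_a$ on $(-\infty,-S]$ by its tangent line:
$$
G_a(\sigma)=\int_0^\sigma\Bigl(a^2+\tfrac14\min\{s^-,S\}^2\Bigr)^{-1/2}ds .
$$
Thus $G_a$ is an increasing bijection of $\mathbb R$, equal to $\Gamma_a$ on $[-S,\infty)$. For $a,b\in(0,a^*]$ it has two properties.

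* **(G1)** $G_a$ is convex, $\tau\le G_a'\le1/a$, and $G_a(\sigma)=\sigma/a$ for $\sigma\ge0$.
* **(G2)** $|G_a(\sigma)-G_b(\sigma)|\le|1/a-1/b|\,|\sigma|$.

The lower bound in (G1) is Lemma 2. Property (G2) follows from $|\partial_a(a^2+c)^{-1/2}|\le a^{-2}$ for $c\ge0$.

## 3. The interaction inequality

Fix $a,b\in(0,a^*]$ and write $f=G_a$, $g=G_b$ and $\kappa=|1/a-1/b|$. Let $N,N'\in[-\tau,\tau]$ satisfy $N-N'=2\kappa$. Define
$$
L(\sigma)=f(\sigma)-N\sigma,\qquad R(\sigma)=g(\sigma)+N'\sigma,\qquad I(\sigma)=f(\sigma)+N\sigma .
$$
By (G1), these functions are nondecreasing and vanish at $0$.

Think of an interface with $(a,N)$ on its left and $(b,N')$ on its right. Then $|L|$ measures a wave leaving to the left, $|R|$ a wave leaving to the right, and $|I|$ a wave coming in from the left. Below, numbers "have the same sign" if all are $\ge0$ or all are $\le0$.

**Lemma 3.**

(a) *If $\alpha+\beta=V$ and $g(\beta)-f(\alpha)=Q$, then*
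$$
|L(\alpha)|+|R(\beta)|\le|Q|+\Bigl(\frac1{\min\{a,b\}}+\tau\Bigr)|V|.
$$

(b) *If $\alpha'+\beta'=\alpha+\beta+\gamma$ and $g(\beta')-f(\alpha')=g(\beta)-f(\alpha)+f(\gamma)$, then*
$$
|L(\alpha')|+|R(\beta')|\le|L(\alpha)|+|R(\beta)|+|I(\gamma)|.
$$

*Proof.* (a) If $\alpha\beta\ge0$, then $|\alpha|+|\beta|=|V|$ and (G1) gives the claim. If $\alpha\beta<0$, the three terms on the left of
$$
R(\beta)+\bigl(-L(\alpha)\bigr)+2\kappa\beta=Q+NV
$$
have the same sign, so $|L(\alpha)|+|R(\beta)|\le|Q|+\tau|V|$.

(b) Put $y=\alpha'-\alpha$ and $z=\beta'-\beta$. Let $\Delta f,\Delta L$ be the increments of $f,L$ from $\alpha$ to $\alpha'$. Let $\Delta g,\Delta R$ be the increments of $g,R$ from $\beta$ to $\beta'$. The hypotheses give
$$
\gamma=y+z,\qquad f(\gamma)=\Delta g-\Delta f,\qquad I(\gamma)=\Delta R-\Delta L+2\kappa z. \tag{7}
$$

*Case $yz\le0$.* The numbers $\Delta R$, $-\Delta L$ and $2\kappa z$ have the same sign. So $|\Delta L|+|\Delta R|\le|I(\gamma)|$, and the triangle inequality gives the claim.

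*Case $yz>0$.* Now $y$, $z$, $\gamma$, $f(\gamma)$, $I(\gamma)$ and the four increments all have the same sign. So (7) becomes
$$
|\gamma|=|y|+|z|,\qquad|\Delta f|=|\Delta g|-|f(\gamma)|,\qquad|\Delta R|=|I(\gamma)|+|\Delta L|-2\kappa|z|. \tag{8}
$$
Let $\rho=\min\{\beta,|z|\}$ if $z<0<\beta$, and $\rho=0$ otherwise. This is the amount of the rarefaction $\beta$ that is cancelled. With $\zeta=z+\rho$, we claim that
$$
|\Delta g|\le g(\rho)+|g(\zeta)|,\qquad |R(\beta')|-|R(\beta)|\le|\Delta R|-2R(\rho). \tag{9}
$$

Suppose first that $z<0<\beta$. The interval $[\beta',\beta]$ consists of a piece of length $\rho$ in $[0,\infty)$, where $g$ and $R$ are linear, together with $[\zeta,0]$ if $\zeta<0$. So both statements in (9) are equalities.

Otherwise $\rho=0$, and the second statement is the triangle inequality. The first reads $|g(\beta+z)-g(\beta)|\le|g(z)|$. It holds for $z>0$ because $g'\le1/b$, and for $z<0$, $\beta\le0$ because $g'$ is positive and nondecreasing. This proves (9).

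The number $\zeta$ lies between $0$ and $z$, and $|\gamma|-|\zeta|=|y|+\rho$. By (G2) and $f'\ge\tau$,
$$
|g(\zeta)|\le|f(\zeta)|+\kappa|z|\le|f(\gamma)|-\tau(|y|+\rho)+\kappa|z|.
$$
Combining this with (8) and (9) gives
$$
|\Delta L|\le|\Delta f|+\tau|y|\le g(\rho)-\tau\rho+\kappa|z|\le R(\rho)+\kappa|z|.
$$
Using (9) and (8) once more, we conclude that
$$
\begin{aligned}
|L(\alpha')|+|R(\beta')|-|L(\alpha)|-|R(\beta)|
&\le|\Delta L|+|\Delta R|-2R(\rho)\\
&=|I(\gamma)|+2\bigl(|\Delta L|-\kappa|z|-R(\rho)\bigr)\le|I(\gamma)|.\qquad∎
\end{aligned}
$$

## 4. The variation bound

### The scheme

We use Glimm's scheme on a fixed grid. Choose $\Lambda>\max_{\mathcal K}a(\lambda)/v$. For $0<h\le1$ put
$$
C_j=\bigl[(j-\tfrac12)h,(j+\tfrac12)h\bigr),\qquad t_n=\frac{nh}{2\Lambda},\qquad J=\lceil h^{-2}\rceil .
$$
Let $U_j^0=U_0(jh)$ for $|j|\le J$, and $U_j^0=U_0(\pm Jh)$ for $\pm j>J$. Fix any numbers $\theta_1,\theta_2,\ldots\in(-\frac12,\frac12)$.

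Given the states $(U_j^n)_j$, set $U^h(t_n,x)=U_j^n$ on $C_j$. For $t_n<t<t_{n+1}$, let $U^h$ consist of the exact Riemann solutions issuing from the cell boundaries, taken right-continuous in $x$. Then sample:
$$
U_j^{n+1}=U^h\bigl(t_{n+1}-,\,(j+\theta_{n+1})h\bigr).
$$
We check below that no wave reaches a cell center, so this is well defined.

The contacts stay on the cell boundaries. Hence $\lambda$, and with it the coefficient $a_j\in[a_*,a^*]$ of the cell $C_j$, never changes. At each step, $U_j^n=U_0(\pm Jh)$ for all large $\pm j$. In particular, there are finitely many nonzero waves.

### The functional

Put
$$
\kappa_j=\Bigl|\frac1{a_{j+1}}-\frac1{a_j}\Bigr|,\qquad N_j=\sum_{i\ge j}\kappa_i-\sum_{i<j}\kappa_i .
$$
Then $|N_j|\le\tau$ and $N_j-N_{j+1}=2\kappa_j$. So Lemma 3 applies at every cell boundary, with $(a,b,N,N')=(a_j,a_{j+1},N_j,N_{j+1})$.

Define the *cost* of a wave of size $\sigma$ in $C_j$ as
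$$
|G_{a_j}(\sigma)-N_j\sigma|\ \text{ for a 1-wave},\qquad |G_{a_j}(\sigma)+N_j\sigma|\ \text{ for a 3-wave}.
$$
For $\sigma\ge-S$, the cost equals $|[q]+N_j[u]|$ in both cases.

At step $n$, let $(\alpha_j,\beta_j)$ be the unique solution of (6) for the states $U_j^n,U_{j+1}^n$, with $G$ in place of $\Gamma$. Regard $\alpha_j$ as a 1-wave in $C_j$ and $\beta_j$ as a 3-wave in $C_{j+1}$. Let $F^n$ be the total cost of these waves.

**Proposition 4.** *The scheme is defined for all times, and $F^{n+1}\le F^n\le(1+\nu)E$. The function $U^h$ takes values in $\mathcal K$ and satisfies (5).*

*Proof.* By Lemma 3(a),
$$
F^0\le\operatorname{TV}(\log p_0)+(1/a_*+\tau)\operatorname{TV}(u_0)\le(1+\nu)E.
$$
Suppose that $(U_j^n)_j$ is defined and that $F^n\le(1+\nu)E$.

*Step 1: the truncation is inactive.* Let $\sigma$ run over all the $\alpha_j$ and $\beta_j$. A wave with $\sigma>0$ costs at least $(1/a^*-\tau)\sigma=(1-\nu)\sigma/a^*$. Also $\sum\sigma=u_0(Jh)-u_0(-Jh)\ge-a^*E$. Hence
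$$
\sum\sigma^+\le\frac{1+\nu}{1-\nu}\,a^*E=S-a^*E,\qquad \sum\sigma^-=\sum\sigma^+-\sum\sigma\le S.
$$
In particular, every $\sigma$ is at least $-S$. So the pairs $(\alpha_j,\beta_j)$ solve (6) itself, and are the waves of the exact Riemann solutions.

Both $u$ and $q$ are monotone across each wave and constant across contacts. Their total variations through all the Riemann solutions are therefore
$$
\sum|\sigma|\le2S\le12a^*E,\qquad \sum|[q]|\le F^n+\tau\sum|\sigma|\le(1+13\nu)E\le10E .
$$
The far left state is a value of $U_0$, so all states lie in $\mathcal K$. All wave speeds are then less than $\Lambda$ in absolute value, and no wave reaches a cell center by time $t_{n+1}$. Thus $U^h$ is defined and satisfies (5) on $[t_n,t_{n+1})$, and $(U_j^{n+1})_j$ is defined.

*Step 2: the cost does not increase.* Suppose $\theta_{n+1}\le0$. The sampling point in $C_{j+1}$ lies in the left half of that cell, which contains only the 3-wave $\beta_j$. It divides this wave into a left part $\beta_j^\ell$ and a right part $\beta_j^r$, either of which may be zero. A shock lies wholly on one side, and the cost is linear on rarefactions. So the costs of the two parts add up to the cost of $\beta_j$.

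From left to right, $U_j^{n+1}$ is joined to $U_{j+1}^{n+1}$ by the 3-wave $\beta_{j-1}^r$ in $C_j$, the 1-wave $\alpha_j$ in $C_j$, a contact, and the 3-wave $\beta_j^\ell$ in $C_{j+1}$. Add up the jumps of $u$ and of $q$ along this chain. This shows that the new waves $(\alpha',\beta')$ at this boundary satisfy the hypotheses of Lemma 3(b) with
$$
(\alpha,\beta,\gamma)=(\alpha_j,\ \beta_j^\ell,\ \beta_{j-1}^r).
$$
They therefore cost no more than these three waves. Summing over $j$ gives $F^{n+1}\le F^n$.

The case $\theta_{n+1}>0$ is the mirror image. The sampling points now divide the 1-waves, $\alpha_j=\alpha_j^\ell+\alpha_j^r$. We apply Lemma 3(b) with the two families exchanged, taking
$$
(a,b,N,N')=(a_{j+1},a_j,-N_{j+1},-N_j),\qquad(\alpha,\beta,\gamma)=(\beta_j,\ \alpha_j^r,\ \alpha_{j+1}^\ell).
$$
Again $F^{n+1}\le F^n$, which completes the induction. ∎

## 5. Passage to the limit

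In this section, $C$ denotes constants independent of $h$, $n$ and the sequence $(\theta_n)$.

**Compactness.** By Proposition 4 and $\lambda_0\in BV$, we have $\operatorname{TV}(U^h(t))\le C$. Let $\omega_j^n=|\beta_{j-1}|+|\alpha_j|$ be the total size of the waves in $C_j$ at step $n$. Then
$$
|U^h(t,x)-U_j^n|\le C\omega_j^n\quad\text{on }[t_n,t_{n+1}]\times C_j,\qquad \sum_j\omega_j^n\le2S. \tag{10}
$$
It follows that $\|U^h(t)-U^h(s)\|_{L^1}\le C(|t-s|+h)$.

Apply Helly's theorem at rational times and use this estimate. Every sequence $h\to0$ then has a subsequence along which $U^h(t)\to U(t)$ in $L^1_{\rm loc}$ for all $t\ge0$. The limit, taken right-continuous in $x$, has values in $\mathcal K$ and satisfies (5). Also $U^h(0)\to U_0$ at every continuity point of $U_0$. It remains to choose $(\theta_n)$ so that (2) holds.

**Riemann solutions satisfy the entropy inequalities.** Let $(\eta,\psi)$ be an entropy pair. Away from jumps, $\eta(U)_t+\psi(U)_x=0$. At a jump of speed $c$ we need $[\psi]-c[\eta]\le0$.

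Fix the left state $U_\ell$ and move the right state $U(s)$ away from it along the shock curve or the contact curve. Differentiating $\Phi(U)-\Phi(U_\ell)=c\,(U-U_\ell)$ gives Lax's identity
$$
\frac{d}{ds}\bigl([\psi]-c[\eta]\bigr)=c'(s)\,\bigl(\eta(U_\ell)-\eta(U)-D\eta(U)(U_\ell-U)\bigr).
$$
On the contact curve $c\equiv0$, so the right side vanishes. On a shock curve $\lambda$ is constant, so the last factor is nonnegative by convexity. Moreover, $c=\mp a/\sqrt{v_\ell v}$ decreases, because $v$ decreases along the 1-shock curve and increases along the 3-shock curve. Thus $[\psi]-c[\eta]\le0$ in all cases.

**The sampling error.** Fix $(\eta,\psi,\phi)$ as in (2), and integrate by parts on each strip $t_n<t<t_{n+1}$. The left side of (2), with $U^h$ and $U^h(0)$ in place of $U$ and $U_0$, is at least
$$
e^h=\sum_{n\ge1}e_n,\qquad e_n=\sum_j\int_{C_j}\bigl(\eta(U^h(t_n-,x))-\eta(U_j^n)\bigr)\,\phi(t_n,x)\,dx .
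$$
Only indices $n\le C/h$ contribute, and $|e_n|\le Ch$ by (10).

Now let the $\theta_n$ be independent and uniformly distributed. Given $\theta_1,\dots,\theta_{n-1}$, the mean of $\eta(U_j^n)$ is the average of $\eta(U^h(t_n-,\cdot))$ over $C_j$. So $e_n$ would have conditional mean zero if $\phi(t_n,x)$ were replaced by $\phi(t_n,jh)$ on each $C_j$. By (10), this replacement changes $e_n$ by at most $Ch^2$. Hence
$$
|\mathbb E(e_n\mid\theta_1,\dots,\theta_{n-1})|\le Ch^2,
$$
and so $|\mathbb E(e_ie_n)|\le Ch^3$ for $i<n$. Therefore
$$
\mathbb E\,|e^h|^2\le C(h^{-1}h^2+h^{-2}h^3)\le Ch .
$$
Along $h=2^{-l}$ these expectations are summable, so $e^h\to0$ almost surely.

**Conclusion.** For each integer $M\ge1$, consider the triples $(\eta|_{\mathcal K},\psi|_{\mathcal K},\phi)$ from (2) with $\phi$ supported in $B_M=[0,M]\times[-M,M]$. They form a subset of the separable normed space $C(\mathcal K)^2\times C^1(B_M)$, so they have a countable dense subset.

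Fix one sequence $(\theta_n)$ for which $e^h\to0$ along $h=2^{-l}$ for all these countably many triples. Extract a convergent subsequence of $U^h$ as above. Its limit satisfies (2) for these triples, and by density for all triples. This proves Theorem 1, and with it Theorem A. ∎
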